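# Optimal trade-off relations between quantum coherence, mixedness and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much coherence a quantum state can carry depends on how strongly it is localized in the reference basis. Garg and Pati expressed this through inequalities between coherence and the inverse participation ratio (IPR). We determine the optimal form of the trade-off. For every dimension, IPR and mixedness, we find the exact range of the relative entropy of coherence and the states at both ends of it. The minimum has a closed form whenever IPR ≥ 1/2. For the $l_1$ norm of coherence we prove a dimension-independent trade-off for all mixed states, which cannot be improved when the purity is an integer multiple of the IPR. We also prove the conjecture of Rana, Parashar and Lewenstein that the $l_1$ norm of coherence is never smaller than the relative entropy of coherence. For a subsystem of a disordered chain, our relations can certify extensive coherence from two Rényi entropies where earlier purity bounds certify none.

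## 1. Introduction

Eigenstates in the many-body localized (MBL) regime are weakly entangled and occupy a small part of Fock space [1]. The second property is usually measured by the IPR. Superposition in the same basis is measured by the $l_1$ norm of coherence $C_1$ and by the relative entropy of coherence $C_{rel}$ [2], which equals the distillable coherence [3]. The IPR and the purity of a subsystem are quadratic in its density matrix and can be measured without tomography [4,5]. What do these two numbers imply about its coherence?

Garg and Pati [6] proved that pure states obey $C_1+\mathrm{IPR}\ge1$ and $C_{rel}+\mathrm{IPR}\ge 1$. For mixed states of dimension $d$ and mixedness $M$ they obtained $C_{rel}+\mathrm{IPR}+M\le d$. Their lower bounds on $C_{rel}$ for mixed states need the rank or the von Neumann entropy.

Stronger results are known. Harremoës and Topsøe [7] found the range of the Shannon entropy at a fixed sum of squares, which settles the question for $C_{rel}$ of pure states. For mixed states, the closest work is that of Smith et al. and Zhang et al. [5]. They extremize the entropies of the diagonal and of the spectrum separately. The two extremizers need not belong to one density matrix, and their lower bound tends to $-\infty$ as $d$ grows at fixed IPR and fixed $M>0$. Yu and Gühne [8] used majorization between the diagonal and the spectrum to bound $C_{rel}$, starting from full measured distributions.

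For $C_1$, upper bounds in terms of purities are given in [9], and lower bounds from a comparison of norms in [10]. Rana, Parashar and Lewenstein [11] conjectured that $C_1\ge C_{rel}$ for all states. This was proved for pure states, for qubits, for states with $C_1\ge1$, and in general up to a factor $1/\ln2$ [11,12].

Write $I$ for the IPR and $P=1-M$ for the purity, and take logarithms in base 2. We establish the following.

(i) At fixed $(I,P,d)$, the values of $C_{rel}$ fill an interval $[C_-,C_+]$. Relations (5) and (6) give its endpoints exactly. Every valid inequality among $C_{rel}$, IPR, $M$ and $d$ is therefore a consequence of them.

(ii) For $I\ge1/2$, $C_-$ is an elementary function independent of $d$. For all $I$, we give two elementary lower bounds with optimal leading coefficients.

(iii) Every state satisfies $C_1\ge\sqrt P\,(P/I-1)$.

(iv) Every state satisfies $C_1\ge C_{rel}$.

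Section 2 proves (i) and (ii), and Section 3 proves (iii) and (iv). Section 4 applies them to a subsystem of a disordered chain. Two lemmas on entropy are proved in Appendix A.

## 2. Exact relations between relative entropy of coherence and localization

Let $\rho$ be a density matrix of dimension $d\ge2$, with diagonal part $\rho_D$, diagonal entries $p_i$ and eigenvalues $\lambda_i$. For any nonnegative vector $q$, normalized or not, put $H(q)=-\sum_iq_i\log q_i$. The binary entropy is $h$. We use

$$I=\sum_ip_i^2,\qquad P=\sum_i\lambda_i^2,\qquad C_{rel}=S(\rho\|\rho_D)=H(p)-H(\lambda),$$

$$C_1=\sum_{i\ne j}|\rho_{ij}|,\qquad C_2=\sum_{i\ne j}|\rho_{ij}|^2=P-I .$$

If $P=I$, the state is diagonal and all coherences vanish. We therefore assume $1/d\le I<P\le1$.

By the Schur–Horn theorem [13], a state with diagonal $p$ and spectrum $\lambda$ exists if and only if $p$ is majorized by $\lambda$, written $p\prec\lambda$. We call a pair of probability vectors *feasible* if $p\prec\lambda$ and their sums of squares are $I$ and $P$. The feasible set is compact. It is nonempty, since both vectors can be chosen on the segment from the uniform vector to $e=(1,0,\dots,0)$.

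For $t\ge0$ define $N_q(t)=\sum_i\max(q_i-t,0)$. If $q$ and $r$ have the same length and sum, then $r\prec q$ is equivalent to $N_r\le N_q$ [13]. In particular, appending the same entries to both vectors preserves majorization. With $\Delta=N_q-N_r$, direct integration gives

$$\sum_iq_i^2-\sum_ir_i^2=2\int_0^\infty\Delta(t)\,dt,\qquad H(r)-H(q)=\frac1{\ln2}\int_0^\infty\frac{\Delta(t)}{t}\,dt. \tag{1}$$

Our first tool is a version of the sign-change criterion of Karlin and Novikoff [14].

**Lemma 1.** Let $q,r$ be nonnegative vectors with the same length, sum and sum of squares. Suppose that $0\le\alpha<\beta$ and that at most one entry of $r$ lies in $(\alpha,\beta)$.

(a) If $N_q\ge N_r$ on $[0,\alpha]$ and $N_q\le N_r$ on $[\beta,\infty)$, then $H(q)\le H(r)$.

(b) If $N_q\le N_r$ on $[0,\alpha]$ and $N_q\ge N_r$ on $[\beta,\infty)$, then $H(q)\ge H(r)$.

In both cases equality requires $q$ to be a permutation of $r$.

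Fix a length $n$, a sum $w$, and levels $0\le u<v$ with $nu\le w\le nv$. Let $F_{u,v}$ be the vector obtained by starting from $(u,\dots,u)$ and raising the entries to $v$, one after another, until the sum reaches $w$. Its partial sums are as large as possible, so it majorizes every vector in $[u,v]^n$ with sum $w$.

**Lemma 2.** Consider the vectors in $[u,v]^n$ with a given sum and a given sum of squares. Up to order, the entropy has a unique minimizer, of the form $(a,\dots,a,b,u,\dots,u)$, and a unique maximizer, of the form $(v,\dots,v,a,b,\dots,b)$. In both forms $a\ge b$, and the runs of $u$ or $v$ may be empty.

*Range of coherence for a pure state:* For $1/n\le J\le1$ put $v_j=\sqrt{(jJ-1)/(j-1)}$ and $k=\max(2,\lceil1/J\rceil)$. Define two probability vectors of length $n$ with sum of squares $J$:

$$s_n(J)=\frac1n\big(1+(n-1)v_n,\ 1-v_n,\dots,1-v_n\big),$$

$$f_n(J)=\frac1k\big(\underbrace{1+v_k,\dots,1+v_k}_{k-1},\ 1-(k-1)v_k,\ 0,\dots,0\big). \tag{2}$$

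For $u=0$ and $v=1$, Lemma 2 says that $f_n$ minimizes and $s_n$ maximizes the entropy. This is the theorem of [7]. Hence a pure state has $H(f_d(I))\le C_{rel}\le H(s_d(I))$.

Applying the same theorem separately to $p$ and $\lambda$ gives the mixed-state bounds of [5]:

$$H(f_d(I))-H(s_d(P))\le C_{rel}\le H(s_d(I))-H(f_d(P)). \tag{3}$$

*Range of coherence for a mixed state:* The extremal states turn out to consist of one coherent block, of size $n$ and weight $w$, and a diagonal background. For $2\le n\le d$ and a background level $c\ge0$, put

$$w=1-(d-n)c,\qquad I_c=\frac{I-(d-n)c^2}{w^2},\qquad P_c=\frac{P-(d-n)c^2}{w^2}. \tag{4}$$

We consider only pairs $(n,c)$ with $w>0$, $I_c\ge1/n$ and $P_c\le1$. Three sets of parameters are needed.

- $\mathcal L$ consists of the pairs $(n,c)$ for which the smallest entry of $f_n(I_c)$ is at least the smallest entry of $s_n(P_c)$.
- $\mathcal U$ consists of the pairs $(n,c)$ for which the largest entry of $s_n(I_c)$ is at most the largest entry of $f_n(P_c)$.
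- $\mathcal V$ is the finite set of integer pairs $1\le l<n\le d-2$ for which $w_{nl}=\sqrt{nl(P-I)/(n-l)}$ satisfies

$$w_{nl}\le1,\qquad \frac{(1-w_{nl})^2}{d-n}\le I-\frac{w_{nl}^2}{n}\le(1-w_{nl})^2 .$$

**Theorem 1.** The values of $C_{rel}$ on $d$-dimensional states with IPR $I$ and purity $P$ form exactly the interval $[C_-,C_+]$, where

$$C_-=\min_{\mathcal L}\ w\big[H(f_n(I_c))-H(s_n(P_c))\big], \tag{5}$$

$$C_+=\max\Big\{\sup_{\mathcal U}\ w\big[H(s_n(I_c))-H(f_n(P_c))\big],\ \ \max_{\mathcal V}\ w_{nl}\log\frac nl\Big\}. \tag{6}$$

An empty set is omitted from (6).

We first check that every candidate in (5) and (6) is the coherence of a state. The conditions defining $\mathcal L$ and $\mathcal U$ say that the vector with sum of squares $I_c$ is majorized by the one with $P_c$, because the latter has the form $F_{u,v}$. Multiplying both by $w$ and appending $d-n$ entries $c$ gives a feasible pair with the stated coherence.

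For $\mathcal V$, take a block with $n$ diagonal entries $w_{nl}/n$ and $l$ nonzero eigenvalues $w_{nl}/l$. Its two sums of squares differ by $P-I$. The conditions on $w_{nl}$ guarantee a background of length $d-n$ with sum $1-w_{nl}$ and sum of squares $I-w_{nl}^2/n$.

It remains to show that the extremizers are among these candidates and that the range has no gaps.

*Proof of the lower endpoint:* Let $(p,\lambda)$ be a feasible pair minimizing $H(p)-H(\lambda)$, with $p$ in decreasing order. For $0\le y\le p_2$ define

$$A_y=\big(x,\ \min(p_2,y),\dots,\min(p_d,y)\big), \tag{7}$$

where $x$ is fixed by normalization. This vector majorizes $p$ and moves continuously from $p$ to $e$ as $y$ decreases. Choose $y<p_2$ so that its sum of squares is $P$.

On $[0,y]$ we have $N_{A_y}=N_p\le N_\lambda$, and only one entry of $A_y$ exceeds $y$. Lemma 1(a) with $\alpha=y$, $\beta=2$ gives $H(\lambda)\le H(A_y)$. Minimality forces $\lambda=A_y$ up to order. If $n\ge2$ is the number of entries of $p$ above $y$, then

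$$p=(q,z),\qquad \lambda=(x,y,\dots,y,z).$$

Here $q$ has $n$ entries, all larger than $y$, with sum $w=x+(n-1)y$. The entries of $z$ are at most $y$.

We may replace $q$ by any vector in $[y,x]^n$ with the same sum and sum of squares without losing feasibility. Thus $q$ is the minimizer of Lemma 2. None of its entries equals $y$, so

$$q=(a,\dots,a,b),\qquad a\ge b>y. \tag{8}$$

Suppose now that $z$ has two different entries $c_1>c_2\ge0$. Add a small $\delta>0$ to the first $n$ entries of both $p$ and $\lambda$. Both sums increase by $n\delta$, and both sums of squares by $2w\delta+n\delta^2$. Since $c_1\ne c_2$, the implicit function theorem lets us cancel these changes by adjusting $c_1$ and $c_2$. At $\delta=0$,

$$c_1'+c_2'=-n,\qquad c_1c_1'+c_2c_2'=-w,\qquad\text{so}\qquad c_2'=\frac{w-nc_1}{c_1-c_2}>0,$$

because $c_1\le y<w/n$. The entries therefore stay nonnegative, and the new pair is feasible.

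Let $\Delta=N_\lambda-N_p$ for the original pair. It is nonnegative and not identically zero. By (1), the coherence of the new pair is

$$\frac1{\ln2}\int_0^\infty\frac{\Delta(t)}{t+\delta}\,dt,$$

which is strictly smaller than at $\delta=0$. This contradicts minimality. Hence $z$ is empty or has a single value $c$. The two blocks are then $wf_n(I_c)$ and $ws_n(P_c)$, with $(n,c)\in\mathcal L$. This proves (5).

A minimizing state can be written explicitly. If $\Pi$ projects on the first $n$ basis states, it is

$$\rho=|\phi\rangle\langle\phi|+y\,\Pi+c\,(\mathbb 1-\Pi),\qquad |\phi\rangle=\sum_{i\le n}\sqrt{q_i-y}\,|i\rangle .$$

*Proof of the upper endpoint:* Let $(p,\lambda)$ now be a maximizer. For $0<x\le1$, form $B_x$ by keeping the entries of $p$ that are at least $x$ and replacing the others by the vector $F_{0,x}$ of the same length and sum. Then $B_x\succ p$. Up to order, $B_x$ is continuous in $x$, equals $p$ for small $x$, and equals $e$ at $x=1$. Choose $x$ so that its sum of squares is $P$.

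On $[x,\infty)$ we have $N_{B_x}=N_p\le N_\lambda$, and at most one entry of $B_x$ lies in $(0,x)$. Lemma 1(b) with $\alpha=0$, $\beta=x$, together with maximality, gives $\lambda=B_x$. Thus

$$p=(z,q),\qquad\lambda=(z,F_{0,x}),$$

where the entries of $z$ are at least $x$ and the $n$ entries of $q$ are smaller than $x$.

Any vector in $[0,x]^n$ with the same sum and sum of squares may replace $q$. So $q$ is the maximizer of Lemma 2, and $q=(a,b,\dots,b)$ with $x>a\ge b$. Since $P>I$, we have $n\ge2$ and $b>0$. If the sum $w$ of $q$ is less than $x$, we replace $x$ by $w$, which preserves these properties. Then $F_{0,x}$ has $l\ge1$ entries equal to $x$, one entry $y\in[0,x)$, and zeros elsewhere.

If $z$ is empty or constant, the pair belongs to the family $\mathcal U$. Otherwise $z$ has two different positive entries, and these can absorb any small change in the sum and sum of squares of $q$. We may then vary $x,a,b$, and also $y$ if $y>0$, subject only to

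$$lx+y-a-(n-1)b=0,\qquad lx^2+y^2-a^2-(n-1)b^2=P-I .$$

Small variations keep $a,b,y$ in $[0,x)$, so they preserve majorization. The quantity being maximized is

$$lx\log x+y\log y-a\log a-(n-1)b\log b .$$

The two constraint gradients are independent because $x\ne b$. Lagrange's condition therefore gives constants $\mu,\nu$ such that $\log t=\mu+\nu t$ for $t=x,a,b$, and for $t=y$ if $y>0$.

A line meets the graph of the logarithm at most twice. Hence $a=b$ and $y\in\{0,b\}$. If $y=b$, we move this common entry into the background. The remaining block has a uniform diagonal and $l$ equal nonzero eigenvalues, and the background has at least two entries. The pair belongs to the family $\mathcal V$, which proves (6).

*Proof that the range has no gaps:* If $r\prec q$ are distinct vectors in decreasing order, the sum of squares increases strictly along the segment from $r$ to $q$, by strict Schur convexity.

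Let $(p^t,\lambda^t)$ interpolate linearly between two ordered feasible pairs. Then $p^t\prec\lambda^t$, and their sums of squares are at most $I$ and $P$. Move $\lambda^t$ towards $e$ until its sum of squares is $P$. Then move $p^t$ towards the new $\lambda^t$ until its sum of squares is $I$. Both stopping points are unique, so by compactness they depend continuously on $t$. The ordered feasible pairs thus form a connected set, and $C_{rel}$ takes every value between its extremes. This completes the proof of Theorem 1. ∎

The earlier bounds (3) are the $n=d$ terms of (5) and (6) with the majorization condition dropped. By the uniqueness in Lemma 2, each is attained only when that condition holds. In particular, the lower bound in (3) is strictly below $C_-$ whenever $P<1$ and $I\ge1/(d-1)$, since $f_d(I)$ then has a zero entry and $s_d(P)$ does not.

*Closed form for strongly localized states:* For $1/2\le J\le1$ let

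$$g(J)=1-h\Big(\frac{1+\sqrt{2J-1}}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{(2J-1)^j}{2j(2j-1)} .$$

The series shows that $g$ is increasing and convex.

Suppose $I\ge1/2$. In (8), $a$ is the largest entry of $p$, so $a\ge I\ge1/2$. Since $b>0$, this forces $n=2$, and $C_-=w[g(P_c)-g(I_c)]$. Also $c\le1/2$, so

$$(d-2)c^2=(1-w)c\le I(1-w^2).$$

This means $I_c\ge I$. Moreover $P_c-I_c=(P-I)/w^2$, so $P_c\ge P$. Comparing the chord slopes of $g$ gives $C_-\ge[g(P)-g(I)]/w\ge g(P)-g(I)$. The choice $n=2$, $c=0$ attains this value. Hence, in every dimension,

$$C_-=h\Big(\frac{1+\sqrt{2I-1}}2\Big)-h\Big(\frac{1+\sqrt{2P-1}}2\Big)\qquad (I\ge\tfrac12). \tag{9}$$

*Lower bounds independent of dimension:* For any state, follow the path (7) from $p$ until its sum of squares $Q$ reaches $P$. Along the path,

$$dQ=2(x-y)\,dx,\qquad -\ln2\;dH=\ln(x/y)\,dx .$$

We have $\ln(x/y)\ge2(x-y)/(x+y)$ and $x+y\le\sqrt{2Q}$, so $-\ln2\;dH\ge dQ/\sqrt{2Q}$. At the endpoint $H(\lambda)\le H(A_y)$, as shown above. Integration gives

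$$C_{rel}\ge\frac{\sqrt2}{\ln2}\big(\sqrt P-\sqrt I\big). \tag{10}$$

The constant cannot be raised, because (9) and (10) agree to first order in $P-I$ at $I=1/2$.

A second bound is suited to $I\ll P$. Let $\sigma_i$ be the diagonal entries of $\rho_D$ in an eigenbasis of $\rho$, so that $\sum_i\lambda_i\sigma_i=\mathrm{Tr}\,\rho\rho_D=I$. Relative entropy does not increase under measurement [15], and $\lambda\ln(\lambda/\tau)\ge\lambda-\tau$. Taking $\tau=\sigma_i(1+t\lambda_i)$ with $t\ge0$, we get

$$\ln2\;C_{rel}\ge\sum_i\lambda_i\ln\frac{\lambda_i}{\sigma_i}\ge\sum_i\lambda_i\ln(1+t\lambda_i)-tI\ge\sqrt P\,\ln(1+t\sqrt P)-tI .$$

The last step uses $\ln(1+t\lambda_i)\ge(\lambda_i/\sqrt P)\ln(1+t\sqrt P)$, which follows from concavity and $\lambda_i\le\sqrt P$. Choosing $1+t\sqrt P=P/I$ gives

$$C_{rel}\ge\sqrt P\,\Big[\log\frac PI-\frac{1-I/P}{\ln2}\Big]. \tag{11}$$

To test this bound, let $|+_k\rangle$ be the uniform superposition of $k$ basis states and take

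$$\rho=w\,|+_k\rangle\langle+_k|\ \oplus\ \frac{1-w}{m}\,\mathbb 1_m . \tag{12}$$

This state has $C_{rel}=w\log k$ and $C_1=w(k-1)$. As $m\to\infty$, $P\to w^2$ and $I\to w^2/k$. Letting $k$ grow shows that the coefficient $\sqrt P$ of the logarithm in (11) is optimal.

## 3. Relations for the $l_1$ norm of coherence

*Trade-off with IPR for a mixed state:* For a pure state, Hölder's inequality gives $C_1\ge1/I-1$, which contains the relation $C_1+I\ge1$ of [6]. We extend this to all states.

**Theorem 2.** Every density matrix satisfies

$$C_1\ge\sqrt P\,\Big(\frac PI-1\Big),\qquad\text{that is,}\qquad \mathrm{IPR}\cdot\big(C_1+\sqrt{1-M}\big)\ge(1-M)^{3/2}. \tag{13}$$

*Proof.* The main step is a weighted graph inequality in the spirit of Motzkin and Straus [16]. Discard the indices with $p_i=0$, whose rows vanish. Define

$$\pi_i=\frac{p_i^2}{I},\qquad \theta_{ij}=\frac{|\rho_{ij}|^2}{p_ip_j}\ \ (i\ne j),\qquad\theta_{ii}=0,\qquad \kappa_i=\sum_j(1-\theta_{ij})\pi_j .$$

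The $\pi_i$ sum to one. Positivity of $\rho$ gives $0\le\theta_{ij}\le1$, so $\kappa_i\ge\pi_i>0$. Now write

$$\Big(\sum_i\frac{\pi_i}{\sqrt{\kappa_i}}\Big)^2=\sum_{i,j}\theta_{ij}\frac{\pi_i\pi_j}{\sqrt{\kappa_i\kappa_j}}+\sum_{i,j}(1-\theta_{ij})\frac{\pi_i\pi_j}{\sqrt{\kappa_i\kappa_j}} .$$

The first sum on the right is at most $\sum_{i,j}\theta_{ij}\sqrt{\pi_i\pi_j}=C_2/I$. In the second, use $1/\sqrt{\kappa_i\kappa_j}\le(1/\kappa_i+1/\kappa_j)/2$ and the symmetry of $\theta$. This bounds it by $\sum_i\pi_i=1$. The left side is thus at most $1+C_2/I=P/I$.

By Jensen's inequality, the left side is at least $1/\sum_i\pi_i\kappa_i$. Therefore

$$\sum_{i,j}\theta_{ij}\pi_i\pi_j=1-\sum_i\pi_i\kappa_i\le1-\frac IP=\frac{C_2}P .$$

For $i\ne j$ we have $|\rho_{ij}|^4\le|\rho_{ij}|^2p_ip_j=I^2\theta_{ij}\pi_i\pi_j$. Hölder's inequality now yields

$$C_2^3\le C_1^2\sum_{i\ne j}|\rho_{ij}|^4\le C_1^2\,\frac{I^2C_2}{P},$$

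which is (13). ∎

The states (12) approach equality in (13) as $m\to\infty$, for every $w$ and $k$. Hence no continuous, dimension-independent bound can improve (13) at any point where $P/I$ is an integer.

For $P\le2I$, the elementary norm comparison $C_1\ge\sqrt{2(P-I)}$ (compare [10]) is stronger, and it is optimal in the same sense. A qubit attains it when $I\ge1/2$. For $I<1/2$ it is approached by a $2\times2$ block with diagonal entries $\sqrt{I/2}$ and off-diagonal entry $\sqrt{(P-I)/2}$, together with a background as in (12). We do not determine the exact minimum of $C_1$ for noninteger $P/I>2$.

*Ordering of the two measures of coherence:* For pure states, $C_1\ge C_{rel}$ was proved in [11] by splitting off one basis state at a time. A Schur complement allows the same recursion for mixed states.

**Theorem 3.** Every density matrix satisfies

$$C_{rel}\le2\sum_{i}\Big(\sum_{j>i}|\rho_{ij}|^2\Big)^{1/2}\le C_1 . \tag{14}$$

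*Proof.* Let $E_i=|i\rangle\langle i|$ and $\Lambda_i(X)=E_iXE_i+(\mathbb 1-E_i)X(\mathbb 1-E_i)$. This map erases the off-diagonal entries in row and column $i$. Put $\rho_0=\rho$ and $\rho_i=\Lambda_i(\rho_{i-1})$, so that $\rho_d=\rho_D$. Each $\Lambda_i$ is a pinching, so $S(\rho_i)-S(\rho_{i-1})=S(\rho_{i-1}\|\rho_i)$. Hence

$$C_{rel}=\sum_iS(\rho_{i-1}\|\rho_i).$$

A term with $p_i=0$ vanishes. Otherwise define

$$|u\rangle=\frac{\rho_{i-1}|i\rangle}{\sqrt{p_i}},\qquad \sigma=\rho_{i-1}-|u\rangle\langle u| .$$

The Cauchy–Schwarz inequality gives $\sigma\ge0$. Also $\sigma|i\rangle=0$, so $\Lambda_i(\sigma)=\sigma$. The components of $|u\rangle$ are $\rho_{ji}/\sqrt{p_i}$ for $j\ge i$ and zero for $j<i$. Let $W=\langle u|u\rangle$.

Relative entropy is jointly convex [15] and homogeneous, and therefore subadditive on pairs of positive operators. Since $S(\sigma\|\sigma)=0$,

$$S(\rho_{i-1}\|\rho_i)\le S\big(|u\rangle\langle u|\,\big\|\,\Lambda_i(|u\rangle\langle u|)\big)=W\,h(p_i/W).$$

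The inequality $h(t)\le2\sqrt{t(1-t)}$ on $[0,1]$ [17] bounds this by

$$2\sqrt{p_i(W-p_i)}=2\Big(\sum_{j>i}|\rho_{ij}|^2\Big)^{1/2}\le2\sum_{j>i}|\rho_{ij}| .$$

Summing over $i$ proves (14). ∎

This proves the conjecture of [11]. As noted in [12], the states (12) with $k=2$ give equality for every value of $C_1$ in $[0,1]$. Combining Theorems 1 and 3, we obtain $C_1\ge C_{rel}\ge C_-$ for all states.

## 4. Trade-off relations for a subsystem of a disordered interacting chain

As in [6], consider an eigenstate of a chain of spinless fermions and a subsystem $A$ of $L_A$ sites, so that $d=2^{L_A}$. Let $R=-\log P$ be its Rényi entanglement entropy, and let $R_D=-\log\mathrm{IPR}^A$. Relations (11) and (13) give, at any disorder strength,

$$C_{rel}^A\ge2^{-R/2}\Big(R_D-R-\frac1{\ln2}\Big),\qquad C_1^A\ge2^{-R/2}\big(2^{R_D-R}-1\big). \tag{15}$$

MBL eigenstates are expected to obey an area law [1] and to be multifractal in Fock space [18]. Suppose accordingly that $R$ stays bounded and $R_D=\gamma L_A+o(L_A)$ with $0<\gamma<1$. These are assumptions about the model, which we do not prove. Under them, (15) shows that $C_{rel}^A$ grows linearly and $C_1^A$ exponentially with $L_A$. No information on the von Neumann entropy is needed. This matters because that entropy can be extensive even when $R$ is bounded.

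The gain over (3) can be read off at fixed $P<1$. From (2), $H(f_d(I))=R_D+O(1)$ and $H(s_d(P))=(1-\sqrt P)L_A+O(1)$. The coherence per site certified by the two lower bounds is therefore

$$\gamma-1+\sqrt P\quad\text{from (3)},\qquad\qquad \gamma\sqrt P\quad\text{from (15)} .$$

The second exceeds the first by $(1-\gamma)(1-\sqrt P)$. The first is negative when $\gamma<1-\sqrt P$, whereas the second is always positive. The rate $\gamma\sqrt P$ is the best possible for general density matrices, since (12) attains it with $w=\sqrt P$, $k=\lceil2^{\gamma L_A}\rceil$ and $m=d-k$.

## 5. Conclusions

We have determined exactly which values of the relative entropy of coherence are compatible with a given IPR, mixedness and dimension. Both extremes are reached by a single coherent block on a diagonal background. In general they are given by explicit extremizations over block sizes and one real parameter, and the minimum is elementary for $\mathrm{IPR}\ge1/2$. For the $l_1$ norm, we extended the trade-off with IPR to mixed states and proved that this norm always bounds the distillable coherence from above. The exact range of $C_1$ at fixed IPR and mixedness remains open.

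## Appendix A: Entropy at a fixed sum of squares

*Proof of Lemma 1.* Let $n_q(t)$ be the number of entries of $q$ larger than $t$. The right derivative of $\Delta=N_q-N_r$ is the integer $n_r(t)-n_q(t)$. On $(\alpha,\beta)$, $n_r$ decreases by at most one and $n_q$ never increases. Once this derivative is positive, it therefore cannot become negative. So on $[\alpha,\beta]$ the function $\Delta$ is first nonincreasing and then nondecreasing.

In case (a) there are no points $t_1<t_2$ with $\Delta(t_1)<0<\Delta(t_2)$. Such points would lie in $(\alpha,\beta)$ and would force $\Delta(\beta)>0$. In case (b) there are no points $t_1<t_2$ with $\Delta(t_1)>0>\Delta(t_2)$, since they would force $\Delta(\alpha)>0$.

If $\Delta\equiv0$, then $q$ is a permutation of $r$. Otherwise $\Delta$ takes both signs, because $\int\Delta\,dt=0$ by (1), and some $t_0>0$ separates the two signs. Again by (1),

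$$H(r)-H(q)=\frac1{\ln2}\int_0^\infty\Delta(t)\Big(\frac1t-\frac1{t_0}\Big)dt .$$

This is strictly positive in case (a) and strictly negative in case (b). ∎

*Proof of Lemma 2.* Let $q$ be any vector in the set, with sum $w$. If $q$ is uniform, it is the only such vector and has both stated forms. Otherwise $u<w/n<v$, and the sum of squares of $q$ lies between those of the uniform vector and $F_{u,v}$.

As $a$ rises from $w/n$ to $v$, $F_{u,a}$ moves continuously from the uniform vector to $F_{u,v}$. Choose $r=F_{u,a}$ with the prescribed sum of squares. Then $N_q=N_r=w-nt$ on $[0,u]$, and $N_q\ge0=N_r$ on $[a,\infty)$. At most one entry of $r$ lies in $(u,a)$. By Lemma 1(b), $r$ is the unique minimizer up to order.

Similarly, as $b$ falls from $w/n$ to $u$, $F_{b,v}$ moves from the uniform vector to $F_{u,v}$. Choose $r=F_{b,v}$ with the prescribed sum of squares. Then $N_q\ge w-nt=N_r$ on $[0,b]$, and both functions vanish on $[v,\infty)$. By Lemma 1(a), $r$ is the unique maximizer up to order. ∎

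## References

[1] D. A. Abanin, E. Altman, I. Bloch and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).

[2] T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[3] A. Winter and D. Yang, Phys. Rev. Lett. **116**, 120404 (2016).

[4] R. Islam et al., Nature **528**, 77 (2015).

[5] G. Smith, J. A. Smolin, X. Yuan, Q. Zhao, D. Girolami and X. Ma, arXiv:1707.09928; T. Zhang et al., *Quantification of entanglement and coherence with purity detection*, arXiv:2308.07068, Result 2.

[6] A. Garg and A. K. Pati, *Trade-off relations between quantum coherence and measure of many-body localization*, arXiv:2409.10449.

[7] P. Harremoës and F. Topsøe, IEEE Trans. Inf. Theory **47**, 2944 (2001).

[8] X.-D. Yu and O. Gühne, Phys. Rev. A **99**, 062310 (2019).

[9] S. Cheng and M. J. W. Hall, arXiv:1508.03240; U. Singh, M. N. Bera, H. S. Dhar and A. K. Pati, arXiv:1503.06303.

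[10] K. Macieszczak, E. Levi, T. Macrì, I. Lesanovsky and J. P. Garrahan, arXiv:1805.00079.

[11] S. Rana, P. Parashar and M. Lewenstein, Phys. Rev. A **93**, 012110 (2016).

[12] S. Rana, P. Parashar, A. Winter and M. Lewenstein, arXiv:1612.09234.

[13] A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. (Springer, 2011).

[14] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[15] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2000).

[16] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

[17] J. Lin, IEEE Trans. Inf. Theory **37**, 145 (1991).

[18] N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).
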